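\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title{Tight Paths in $(3,3)$-Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(3,3)$-tournament selects three of the six orderings of every set of three vertices. It is shown that every $(3,3)$-tournament on $n$ vertices contains a tight path on $\Omega(\log n/\sqrt{\log\log n})$ vertices. Devine and Milans proved a lower bound of order $\sqrt{\log n/\log\log n}$ and an upper bound of order $\log n$. The correct power of $\log n$ is therefore one.

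Whether the remaining factor $\sqrt{\log\log n}$ can be removed is left open.
\end{abstract}

\section{AI Declaration Statement}

The proofs in this paper were found, and the text was written, by an AI model. They have not been checked by a human. The results attributed to earlier papers are quoted from memory, and the proofs do not depend on any of them.

\section{Introduction}\label{sec:intro}

All logarithms are to base two, and $[t]=\{1,\ldots,t\}$. A \emph{directed $3$-graph} is a finite vertex set together with a set of ordered triples of distinct vertices, called \emph{edges}. It is a \emph{$(3,k)$-tournament} if exactly $k$ of the six orderings of each set of three vertices are edges. A \emph{tight path} is a sequence $x_1,\ldots,x_s$ of distinct vertices such that $(x_i,x_{i+1},x_{i+2})$ is an edge for $1\le i\le s-2$. In particular, any two distinct vertices form a tight path.

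R\'edei's Theorem~\cite{Redei} states that every ordinary tournament has a spanning directed path. Devine and Milans~\cite{DM} studied the corresponding question for hypergraphs. Following them, let $f(n,3,k)$ be the largest $s$ such that every $n$-vertex $(3,k)$-tournament contains a tight path on $s$ vertices. For $k=2$ this function is bounded: order the vertices and take the triples whose middle entry is the largest, so that no tight path has four vertices. Devine and Milans showed that it is unbounded for $k=3$, and more precisely that
\begin{equation}\label{eq:DM}
\Omega\left(\sqrt{\frac{\log n}{\log\log n}}\right)\le f(n,3,3)\le O(\log n).
\end{equation}
Thus $k=3$ is the first case in which long paths are forced, and~\eqref{eq:DM} leaves a quadratic gap there.

\begin{problem}\label{prob:main}
Determine the order of magnitude of $f(n,3,3)$.
\end{problem}

The upper bound in~\eqref{eq:DM} can be seen from the following construction, which also motivates our proof. Take the vertex set $\{0,1\}^m$. If $x$ and $y$ first differ in coordinate $i$, put $h(x,y)=i$ when $x_i=0$ and $h(x,y)=m+i$ when $x_i=1$. Let $(x,y,z)$ be an edge when $h(x,y)<h(y,z)$.

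Any three vertices can be named $x,y,z$ so that $z$ first differs from both $x$ and $y$ in coordinate $i$, while $x$ and $y$ first differ in a coordinate $j>i$. The two directed triangles on these vertices carry the labels $(j,p,q)$ and $(m+j,p,q)$ in cyclic order, where $\{p,q\}=\{i,m+i\}$. Since $i<j<m+i<m+j$, one triangle has two ascents and the other has one. So this is a $(3,3)$-tournament. The labels increase along every tight path, so no tight path has more than $2m+1$ vertices. Passing to $n$ of the vertices gives
\begin{equation}\label{eq:upper}
f(n,3,3)\le 2\lceil\log n\rceil+1.
\end{equation}

\subsection{Main Theorem}

We show that~\eqref{eq:upper} is close to the truth.

\begin{theorem}\label{thm:main}
For every $n\ge4$,
\[
f(n,3,3)\ge\frac{\log n}{80\sqrt{\log\log n}}.
\]
Consequently $f(n,3,3)=(\log n)^{1+o(1)}$.
\end{theorem}

Theorem~\ref{thm:main} follows from a Ramsey-type statement. A \emph{$t$-labelling} of a set $U$ assigns a label $h(x,y)\in[t]$ to each ordered pair of distinct elements of $U$. Call it \emph{cyclic} if every set of three elements has an ordering $(x,y,z)$ with
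\begin{equation}\label{eq:cyclic}
h(x,y)<h(y,z)<h(z,x).
\end{equation}
The construction above is a cyclic $2m$-labelling of a set of size $2^m$.

\begin{theorem}\label{thm:label}
If $t\ge2$ and $U$ has a cyclic $t$-labelling, then $\log|U|\le 37\,t\sqrt{\log t}$.
\end{theorem}

We have made no effort to optimize the constants.

\subsection{What remains open}

Theorem~\ref{thm:main} falls short of a full solution to Problem~\ref{prob:main} by a factor $\sqrt{\log\log n}$. By Lemma~\ref{lem:label} below, the following conjecture would give $f(n,3,3)=\Theta(\log n)$.

\begin{conjecture}
There is a constant $C$ such that every set with a cyclic $t$-labelling has at most $C^t$ elements.
\end{conjecture}

Devine and Milans~\cite{DM} also proved that $f(n,3,4)=\Omega(n^{1/5})$. We do not improve that bound.

\subsection{Organization}

Section~\ref{sec:weak} reduces the problem to cyclic labellings and introduces two ways of shrinking the labelled set. It ends with a short proof of the weaker bound $\Omega(\log n/(\log\log n)^2)$, which already determines the power of $\log n$. Section~\ref{sec:proof} combines the two operations more carefully and proves Theorems~\ref{thm:label} and~\ref{thm:main}.

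\section{Proof of a weaker bound}\label{sec:weak}

\subsection{From paths to labellings}

We label each pair by the order of a longest path ending there, as in the arguments of Erd\H{o}s and Szekeres~\cite{ES}, Gallai~\cite{Gallai} and Roy~\cite{Roy}. Repeated vertices are avoided by Spencer's deletion argument~\cite{Spencer}.

\begin{lemma}\label{lem:label}
Let $H$ be an $n$-vertex $(3,3)$-tournament with no tight path on more than $t$ vertices, where $n,t\ge2$. Then some set $U\subseteq V(H)$ with $|U|\ge\sqrt{n/(8t)}$ has a cyclic $t$-labelling.
\end{lemma}

\begin{proof}
For each ordered pair $(x,y)$ of distinct vertices, choose a longest tight path $P(x,y)$ ending with $x,y$, and let $h(x,y)\in[t]$ be its number of vertices. Call a set of three vertices \emph{bad} if it has an ordering $(x,y,z)$ with $z$ on $P(x,y)$. There are at most $tn^2$ bad sets.

Select each vertex independently with probability $q=1/\sqrt{2tn}$, and then delete one vertex from each bad set that was selected. The expected number of remaining vertices is at least
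\[
qn-q^3tn^2=\frac{qn}{2}=\sqrt{\frac{n}{8t}}.
\]
So there is a set $U$ of at least this size containing no bad set. If $(x,y,z)$ is an edge inside $U$, then $z$ can be appended to $P(x,y)$, and hence $h(x,y)<h(y,z)$.

The six orderings of three vertices of $U$ fall into two classes, each consisting of three cyclic shifts. Three of the orderings are edges, so two edges lie in the same class. They can be written as $(x,y,z)$ and $(y,z,x)$, and then~\eqref{eq:cyclic} holds.
\end{proof}

\subsection{Definitions and notation}

From now on, fix $t\ge2$ and a cyclic $t$-labelling $h$ of a nonempty set $U$. A triple of numbers is \emph{cyclically increasing} if one of its cyclic shifts is strictly increasing. Condition~\eqref{eq:cyclic} says that, for all distinct $v,x,y\in U$, at least one of
\begin{equation}\label{eq:two}
\bigl(h(v,x),\,h(x,y),\,h(y,v)\bigr)
\qquad\text{and}\qquad
\bigl(h(v,y),\,h(y,x),\,h(x,v)\bigr)
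\end{equation}
is cyclically increasing.

The \emph{span} of an unordered pair $\{x,y\}$ is the interval $[a,b]$, where $a\le b$ are the labels $h(x,y)$ and $h(y,x)$. The span is \emph{degenerate} if $a=b$. Otherwise we write $x\to y$ when $h(x,y)=a$ and $h(y,x)=b$. An interval \emph{occurs} in $X\subseteq U$ if it is the span of a pair of elements of $X$.

The \emph{position} of $[a,b]$ is $a+b\in\{2,\ldots,2t\}$, and its \emph{length} is $b-a$. An interval is determined by these two numbers. If $I$ has position $s$ and length $\ell$, and $I'$ has position $s'$ and length $\ell'$, then
\begin{equation}\label{eq:contain}
I'\subseteq I\quad\Longleftrightarrow\quad \ell'\le\ell-|s-s'|.
\end{equation}
Indeed, the endpoints of $I$ are $(s\pm\ell)/2$, and those of $I'$ are $(s'\pm\ell')/2$. In particular, intervals with the same position are nested.

\subsection{Two ways of removing spans}

The first operation removes one prescribed span at the cost of a factor two. Its proof is the observation behind the logarithmic bound for arc colourings of digraphs; see Harner and Entringer~\cite{HE}.

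\begin{lemma}\label{lem:erase}
For every $X\subseteq U$ and every interval $I$, there is a set $X'\subseteq X$ with $|X'|\ge|X|/2$ in which $I$ does not occur.
\end{lemma}

\begin{proof}
It suffices to show that the pairs with span $I=[a,b]$ form a bipartite graph. Suppose that $\{v,x\}$ and $\{v,y\}$ are distinct pairs with span $I$.

If $a=b$, then both triples in~\eqref{eq:two} have a repeated entry, which is impossible. So the graph is a matching.

If $a<b$ and $x\to v\to y$, then $h(v,x)=h(y,v)=b$ and $h(v,y)=h(x,v)=a$. Again both triples in~\eqref{eq:two} have a repeated entry. Hence no element is both the head of a pair with span $I$ and the tail of such a pair, and the graph is bipartite.
\end{proof}

The second operation passes to a neighbourhood in a most frequent colour, as in the standard bound for multicolour Ramsey numbers~\cite{GG}. It costs more than the first, but it removes a whole family of spans. The point is that we may choose which of two families is removed.

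\begin{lemma}\label{lem:cut}
Let $X\subseteq U$ have at least two elements, and suppose that no degenerate span occurs in $X$. Then there are an interval $I$ occurring in $X$ and sets $X^+,X^-\subseteq X$, each of size at least $|X|/(2t^2)$, such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item no interval containing $I$ occurs in $X^+$;
\item no interval contained in $I$ occurs in $X^-$.
\end{enumerate}
Here $I$ itself is included in both statements.
\end{lemma}

\begin{proof}
There are fewer than $t^2/2$ nondegenerate spans, so some $I=[a,b]$ is the span of at least $|X|(|X|-1)/t^2$ pairs of $X$. Directed by $\to$, these pairs form a digraph on $X$ whose average outdegree and average indegree are at least
\[
\frac{|X|-1}{t^2}\ge\frac{|X|}{2t^2}.
\]
Let $X^+$ be a largest out-neighbourhood in this digraph, and let $X^-$ be a largest in-neighbourhood.

Suppose that $X^+$ is the out-neighbourhood of $v$, and let $x,y\in X^+$ be distinct. The triples in~\eqref{eq:two} are $(a,h(x,y),b)$ and $(a,h(y,x),b)$. One of them is cyclically increasing, so one endpoint of the span of $\{x,y\}$ lies strictly between $a$ and $b$. That span therefore does not contain $I$.

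Now suppose that $X^-$ is the in-neighbourhood of $v$, and let $x,y\in X^-$ be distinct. The triples in~\eqref{eq:two} are $(b,h(x,y),a)$ and $(b,h(y,x),a)$. One of them is cyclically increasing, so one endpoint of the span of $\{x,y\}$ is less than $a$ or greater than $b$. That span is therefore not contained in $I$.
\end{proof}

We call the passage from $X$ to $X'$ in Lemma~\ref{lem:erase} an \emph{erasure}, and the passage from $X$ to $X^+$ or $X^-$ in Lemma~\ref{lem:cut} a \emph{cut}. Both operations keep a nonempty set nonempty. Erasing the $t$ degenerate spans one after another gives a set
\begin{equation}\label{eq:X0}
X_0\subseteq U\qquad\text{with}\qquad |X_0|\ge2^{-t}|U|
\end{equation}
in which no degenerate span occurs.

\begin{proof}[Proof that $f(n,3,3)=\Omega(\log n/(\log\log n)^2)$]
Start with $X=X_0$. While $|X|\ge2$, take the interval $I$ given by Lemma~\ref{lem:cut}, and let $s$ be its position. The spans with position $s$ that occur in $X$ are nested, so at least half of them contain $I$, or at least half of them are contained in $I$. Pass to $X^+$ in the first case and to $X^-$ in the second.

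Initially there are at most $t$ spans with position $s$, and each cut at $s$ removes at least half of those remaining. So there are at most $1+\log t$ cuts at each of fewer than $2t$ positions. The process ends with $|X|=1$, and therefore
\[
|U|\le 2^t(2t^2)^{2t(1+\log t)}.
\]
Thus $\log|U|=O(t\log^2t)$, and Lemma~\ref{lem:label} gives the stated bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The argument just given is wasteful in two ways. It ignores the fact that a cut at one position also removes spans at nearby positions. It also pays for a cut at positions where only a few spans are left, although erasing them would be cheaper. We now correct both points. We keep the notation of Section~\ref{sec:weak} and fix a real number $B>0$, to be chosen at the end.

\subsection{Upper and lower envelopes}\label{subsec:procedure}

We maintain a nonempty set $X\subseteq X_0$ and two functions $g^-,g^+:\{2,\ldots,2t\}\to\mathbb Z$ with the following properties.
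\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item\label{P:lip} Both functions are $1$-Lipschitz.
\item\label{P:between} If a span with position $s$ and length $\ell$ occurs in $X$, then $g^-(s)<\ell<g^+(s)$.
\end{enumerate}
Initially $X=X_0$, $g^-\equiv0$ and $g^+\equiv t$, so both properties hold. The \emph{gap} at position $s$ is
\[
w(s)=g^+(s)-g^-(s).
\]
By~\ref{P:lip}, the function $w$ is $2$-Lipschitz.

As long as $|X|\ge2$, apply Lemma~\ref{lem:cut} to $X$. Let $s$ and $\ell$ be the position and length of the resulting interval $I$, and perform one of the following steps.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{step:erase} If $w(s)\le B$, erase $I$ and leave $g^-$ and $g^+$ unchanged.
\item\label{step:plus} If $w(s)>B$ and $\ell-g^-(s)\le w(s)/2$, replace $X$ by $X^+$, and replace $g^+$ by the function
\[
u\longmapsto\min\{g^+(u),\ \ell+|u-s|\}.
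\]
\item\label{step:minus} If $w(s)>B$ and $\ell-g^-(s)>w(s)/2$, replace $X$ by $X^-$, and replace $g^-$ by the function
\[
u\longmapsto\max\{g^-(u),\ \ell-|u-s|\}.
\]
\end{enumerate}

The minimum or maximum of two $1$-Lipschitz functions is $1$-Lipschitz, so~\ref{P:lip} is preserved. In step~\ref{step:plus}, no span occurring in $X^+$ contains $I$. By~\eqref{eq:contain}, every such span with position $u$ has length less than $\ell+|u-s|$. Similarly, in step~\ref{step:minus} every span with position $u$ occurring in $X^-$ has length greater than $\ell-|u-s|$. Hence~\ref{P:between} is preserved as well.

The function $g^-$ never decreases and $g^+$ never increases, so no gap ever increases. After step~\ref{step:plus} the gap at $s$ is $\ell-g^-(s)$, and after step~\ref{step:minus} it is $g^+(s)-\ell$. In both cases it is at most half of its previous value. Since $w$ is $2$-Lipschitz, it follows that if a cut is made at position $s$ when the gap there is $G$, then at all later times
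\begin{equation}\label{eq:after}
w(u)\le\frac G2+2|u-s|\qquad\text{for every position }u.
\end{equation}

\subsection{Counting the steps}

\begin{lemma}\label{lem:count-erase}
Step~\ref{step:erase} is performed at most $2tB$ times.
\end{lemma}

\begin{proof}
Fix a position $s$, and consider the first time that step~\ref{step:erase} is performed there. At that time $w(s)\le B$, so by~\ref{P:between} fewer than $B$ spans with position $s$ occur in $X$. The set $X$ only shrinks, so no new span ever appears and no span is erased twice. Hence there are fewer than $B$ erasures at $s$. There are fewer than $2t$ positions.
\end{proof}

\begin{lemma}\label{lem:count-cut}
Steps~\ref{step:plus} and~\ref{step:minus} are performed at most $52t/B$ times in total.
\end{lemma}

\begin{proof}
Define the \emph{size} of a cut to be the gap at its position just before it is made. Every size lies in $(B,t]$. For an integer $j\ge0$ with $\Gamma=B(4/3)^j<t$, consider the cuts whose size lies in $(\Gamma,4\Gamma/3]$.

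Suppose that one such cut is made at position $s$, and a later one at position $u$. By~\eqref{eq:after},
\[
\Gamma<\frac{2\Gamma}{3}+2|u-s|,
\]
and so $|u-s|>\Gamma/6$. All positions lie in an interval of length less than $2t$. The number of these cuts is therefore at most
\[
\frac{12t}{\Gamma}+1\le\frac{13t}{\Gamma}.
\]
Summing over $j$, the total number of cuts is at most
\[
\frac{13t}{B}\sum_{j\ge0}\left(\frac34\right)^j=\frac{52t}{B}.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
We may assume that $U$ is nonempty. By Lemmas~\ref{lem:count-erase} and~\ref{lem:count-cut}, the process of Section~\ref{subsec:procedure} stops, and it can only stop when $|X|=1$. An erasure divides $|X|$ by at most $2$, and a cut divides it by at most $2t^2\le t^3$. Together with~\eqref{eq:X0}, this gives
\[
\log|U|\le t+2tB+\frac{156\,t\log t}{B}.
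\]
Choose $B=9\sqrt{\log t}$. Since $\log t\ge1$,
\[
\log|U|\le\left(1+18+\frac{156}{9}\right)t\sqrt{\log t}\le37\,t\sqrt{\log t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a $(3,3)$-tournament on $n\ge4$ vertices, and let $t\ge2$ be the number of vertices in a longest tight path of $H$. If $t\ge\log n$, the bound holds because $\log\log n\ge1$. So assume that $t<\log n$.

Lemma~\ref{lem:label} provides a set $U$ with a cyclic $t$-labelling and $n\le8t|U|^2$. By Theorem~\ref{thm:label},
\[
\log n\le3+\log t+74\,t\sqrt{\log t}\le80\,t\sqrt{\log t}\le80\,t\sqrt{\log\log n}.
\]
This is the required lower bound on $t$. Combined with~\eqref{eq:upper}, it yields $f(n,3,3)=(\log n)^{1+o(1)}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DM}
R.~C.~Devine and K.~G.~Milans,
\emph{Tight paths in fully directed hypergraphs},
arXiv preprint, 2026.

\bibitem{ES}
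P.~Erd\H{o}s and G.~Szekeres,
\emph{A combinatorial problem in geometry},
Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{Gallai}
T.~Gallai,
\emph{On directed paths and circuits},
in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, 115--118.

\bibitem{GG}
R.~E.~Greenwood and A.~M.~Gleason,
\emph{Combinatorial relations and chromatic graphs},
Canad. J. Math. \textbf{7} (1955), 1--7.

\bibitem{HE}
C.~C.~Harner and R.~C.~Entringer,
\emph{Arc colorings of digraphs},
J. Combin. Theory Ser. B \textbf{13} (1972), 219--225.

\bibitem{Redei}
L.~R\'edei,
\emph{Ein kombinatorischer Satz},
Acta Litt. Sci. Szeged \textbf{7} (1934), 39--43.

\bibitem{Roy}
B.~Roy,
\emph{Nombre chromatique et plus longs chemins d'un graphe},
Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle \textbf{1} (1967), no.~5, 129--132.

\bibitem{Spencer}
J.~Spencer,
\emph{Tur\'an's theorem for $k$-graphs},
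Discrete Math. \textbf{2} (1972), 183--186.

\end{thebibliography}
\end{document}
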